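# A Short Construction of Infinitary Quotient-Inductive Types

Claude

*Autonomous unpublished manuscript*

**Abstract** Fiore, Pitts and Steenkamp constructed initial algebras for infinitary equational theories, called QW-types, from quotients, inductive-inductive definitions and sized types. We give a shorter proof under the same hypotheses. The type to be quotiented has one constructor, and so does the relation on it. This single rule imposes the equations, makes the quotient maps into algebra morphisms, and relates different sizes. The only fact needed about terms is that a morphism out of a term algebra is determined by its values on variables. We also show that sizes can be dropped if inductive-inductive definitions are assumed to have their initial-algebra property.

## 1 Introduction

A *quotient inductive type* [2] is specified by operations for building elements, together with equations that these operations must satisfy. Countably branching trees whose subtrees may be permuted are a standard example. Classically one obtains such a type by forming all terms and dividing by the congruence that the equations generate. To apply an infinitary operation to equivalence classes one must then choose infinitely many representatives. This is a real obstacle: assuming the consistency of certain large cardinals, ZF does not prove that every infinitary equational theory has an initial algebra [5, 11].

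Fiore, Pitts and Steenkamp [6, Theorem 1] construct these initial algebras, their *QW-types*, without choice. They allow the variables of a term to be equivalence classes of earlier terms, and they justify recursion through the quotient with sized types [1]. We keep both ideas. Their relation has three constructors, one for the equations and one for each way of forming a term. It is defined simultaneously with a function that coerces between sizes. Uniqueness of morphisms then takes a series of lemmas, which are left to their Agda development.

This paper makes two contributions.

First, we replace the three constructors by one asymmetric rule and give a complete proof of their theorem (Section 3). The rule substitutes terms into the right side of an equation, and *names* for those terms into the left side. Read in this way, even trivial equations have content. The equation $x=x$ identifies a term with its name, and $a(\vec x)=a(\vec x)$ makes the operation $a$ respect the quotient. So we add these trivial equations to the theory and treat all equations alike. The recursor then has one case to check, uniqueness of morphisms reduces to a two-step calculation, and there are no coercions to define or reason about.

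Secondly, we give a construction without sizes, for type theories in which inductive-inductive definitions involving quotients are initial algebras (Section 4). The proof in Section 3 does not use this assumption.

**The type theory used here**

We work in the theory of [6], with Agda-style notation. It is intensional Martin-Löf Type Theory with uniqueness of identity proofs (UIP) and the three features below. We write $\mathsf{Set}$ for a universe, $\equiv$ for the identity type and $=$ for definitional equality.

1. *Quotient types* [8]. For $R:D\to D\to\mathsf{Set}$ there is a type $D/R$ and a map $[\_]:D\to D/R$ identifying related elements. Its dependent eliminator computes definitionally on $[u]$. We write $\mathsf{lift}\,g\,p:D/R\to X$ for the function induced by $g:D\to X$ and a proof $p$ that $g$ identifies related elements. Function extensionality follows, and we use it silently. By UIP, an equation depending on $q:D/R$ can be proved by checking it for $q=[u]$. We call this *quotient induction*.

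2. *Inductive-inductive definitions* [12], in which quotient types may occur strictly positively.

3. *Sized types* [1]. We write $j<i$ for $j:\mathsf{Size{<}}\,i$. This relation is transitive, and every size, including $\infty$, is below $\infty$. Functions indexed by a size $i$ may call themselves at sizes $j<i$ obtained by matching on a constructor.

Agda's implementation of sized types is now known to be inconsistent [7, 10]. We use sizes only as [6] does: we recurse on sizes stored in constructors, and we instantiate sizes at $\infty$. Remark 1 shows that the argument survives their erasure. Our proofs are written out in full but have not been machine-checked.

## 2 QW-types

We recall the definitions from [6]. A *signature* consists of a type $A:\mathsf{Set}$ of operation symbols and a family $B:A\to\mathsf{Set}$ of arities. Put
$$\mathsf S\,X=\textstyle\sum a:A,\ (B\,a\to X).$$
An *algebra* is a type $X:\mathsf{Set}$ with a function $s:\mathsf S\,X\to X$. A *morphism* $(X,s)\to(X',s')$ is a function $g:X\to X'$ such that $s'(a,g\circ b)\equiv g(s(a,b))$ for all $a$ and $b$. Morphisms are closed under composition.

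The type $\mathsf T\,Y$ of *terms* with variables in $Y$ is inductively generated by
$$\eta:Y\to\mathsf T\,Y\qquad\text{and}\qquad\sigma:\mathsf S(\mathsf T\,Y)\to\mathsf T\,Y.$$
It is an algebra via $\sigma$. Given an algebra $(X,s)$ and $\rho:Y\to X$, terms are evaluated by
$$\eta\,y\gg\!\!=\rho\;=\;\rho\,y,\qquad\qquad\sigma(a,b)\gg\!\!=\rho\;=\;s(a,\lambda x\to b\,x\gg\!\!=\rho).$$
The second clause says that $t\mapsto t\gg\!\!=\rho$ is a morphism. When $X$ is itself a term algebra, $\gg\!\!=$ is substitution. Composition binds more tightly than $\gg\!\!=$.

**Lemma 1.** *If $g:\mathsf T\,Y\to X$ is a morphism and $g(\eta\,y)\equiv\rho\,y$ for all $y$, then $g\,t\equiv t\gg\!\!=\rho$ for all $t$.*

*Proof.* Use induction on $t$. The case of a variable is the hypothesis, and
$$g(\sigma(a,b))\equiv s(a,g\circ b)\equiv s(a,\lambda x\to b\,x\gg\!\!=\rho).\qquad\square$$

**Definition 1.** A *system of equations* $\varepsilon=(E,V,l,r)$ consists of $E:\mathsf{Set}$, a family $V:E\to\mathsf{Set}$, and terms $l\,e,\ r\,e:\mathsf T(V e)$ for each $e:E$. A *model* of $\varepsilon$ is an algebra $X$ such that $l\,e\gg\!\!=\rho\equiv r\,e\gg\!\!=\rho$ for all $e:E$ and $\rho:V e\to X$.

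**Definition 2.** A *QW-type* for $\varepsilon$ is a model $(\mathsf{QW},\mathsf{qwintro})$ together with functions giving, for each model $X$, a morphism $\mathsf{qwrec}:\mathsf{QW}\to X$ and a proof that every morphism $\mathsf{QW}\to X$ equals $\mathsf{qwrec}$.

**Theorem 1** ([6, Theorem 1]). *In the type theory described above, every system of equations over every signature has a QW-type.*

## 3 Construction of QW-types

Fix a signature and a system $\varepsilon$. Extend $V$, $l$ and $r$ to $E^+=\mathbb 1\uplus A\uplus E$ by adding the following equations.

| name | variables | both sides |
|---|---|---|
| $\mathsf{var}$ | $\mathbb 1$ | $\eta\,\mathsf{tt}$ |
| $\mathsf{op}\,a$, for $a:A$ | $B\,a$ | $\sigma(a,\eta)$ |

They hold by reflexivity in every algebra, so the models are unchanged. Now make the definition in Figure 1, in which $\mathsf Q$ and $c$ are just abbreviations.

```
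mutual
  data D (i : Size) : Set where
    ⟨_,_⟩ : (j : Size< i) → T (Q j) → D i

  data R (i : Size) : D i → D i → Set where
    rule : (j : Size< i)(k : Size< j)(e : E⁺)(f : V e → T (Q k)) →
           R i ⟨ j , l e ≫= η ∘ c j k ∘ f ⟩ ⟨ k , r e ≫= f ⟩

  Q : Size → Set
  Q i = D i / R i

  c : (i : Size)(j : Size< i) → T (Q j) → Q i
  c i j t = [ ⟨ j , t ⟩ ]
```

**Figure 1.** The construction with one rule

The arguments of both constructors mention $\mathsf Q$ only strictly positively. The right endpoint of `rule` is well typed because $k<j<i$ gives $k<i$.

Write $c^i_j:\mathsf T(\mathsf Q\,j)\to\mathsf Q\,i$ for $c\,i\,j$, and $c_j$ for $c^\infty_j$. The variable $\eta(c^j_k\,u)$ is what we called the name of the term $u$. For $k<j<i$, $e:E^+$ and $f:V e\to\mathsf T(\mathsf Q\,k)$, the rule gives
$$c^i_j\,(l\,e\gg\!\!=\eta\circ c^j_k\circ f)\;\equiv\;c^i_k\,(r\,e\gg\!\!=f).\tag{1}$$
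Define
$$\mathsf{QW}=\mathsf Q\,\infty,\qquad\qquad\mathsf{qwintro}(a,b)=c_\infty(\sigma(a,\eta\circ b)).$$

The three parts of the next lemma come from the three summands of $E^+$.

**Lemma 2.**

(a) *For $k<j$ and $u:\mathsf T(\mathsf Q\,k)$ we have $c_j(\eta(c^j_k\,u))\equiv c_k\,u$. Consequently $c_\infty\circ\eta\equiv\mathsf{id}$.*

(b) *Each $c_k:\mathsf T(\mathsf Q\,k)\to\mathsf{QW}$ is a morphism.*

(c) *$\mathsf{QW}$ is a model of $\varepsilon$.*

*Proof.* We apply (1) with $i=\infty$.

(a) Take $e=\mathsf{var}$ and $f=\lambda\_\to u$. The consequence follows from the case $j=\infty$ by quotient induction.

(b) Take $j=\infty$, $e=\mathsf{op}\,a$ and any $f:B\,a\to\mathsf T(\mathsf Q\,k)$. Then (1) reads $\mathsf{qwintro}(a,c_k\circ f)\equiv c_k(\sigma(a,f))$.

(c) Given $e:E$ and $\rho:V e\to\mathsf{QW}$, take $j=k=\infty$ and $f=\eta\circ\rho$. The functions
$$t\mapsto c_\infty(t\gg\!\!=\eta\circ c_\infty\circ\eta\circ\rho)\qquad\text{and}\qquad t\mapsto c_\infty(t\gg\!\!=\eta\circ\rho)$$
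are morphisms by (b), and both send $\eta\,v$ to $\rho\,v$ by (a). So Lemma 1 turns (1) into $l\,e\gg\!\!=\rho\equiv r\,e\gg\!\!=\rho$. $\square$

Recursion on sizes is needed only in the following lemma.

**Lemma 3.** *For each model $(X,s)$ there is exactly one size-indexed family of functions $h_i:\mathsf Q\,i\to X$ such that*
$$h_i(c^i_j\,t)\equiv t\gg\!\!=h_j\qquad\text{for all }j<i\text{ and }t:\mathsf T(\mathsf Q\,j).\tag{2}$$

*Proof.* For existence, define

```
mutual
  rec : (i : Size) → Q i → X
  rec i = lift (val i) (resp i)

  val : (i : Size) → D i → X
  val i ⟨ j , t ⟩ = t ≫= rec j

  resp : (i : Size){u v : D i} → R i u v → val i u ≡ val i v
  resp i (rule j k e f) = the proof (3) below
```

For the last clause put $\rho\,v=f\,v\gg\!\!=\mathsf{rec}_k$. By the first two clauses, $\mathsf{rec}_j(c^j_k(f\,v))$ computes to $\rho\,v$. Hence the morphisms
$$t\mapsto(t\gg\!\!=\eta\circ c^j_k\circ f)\gg\!\!=\mathsf{rec}_j\qquad\text{and}\qquad t\mapsto(t\gg\!\!=f)\gg\!\!=\mathsf{rec}_k$$
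both send $\eta\,v$ to $\rho\,v$. Since $X$ satisfies every equation in $E^+$, Lemma 1 gives
$$(l\,e\gg\!\!=\eta\circ c^j_k\circ f)\gg\!\!=\mathsf{rec}_j\;\equiv\;l\,e\gg\!\!=\rho\;\equiv\;r\,e\gg\!\!=\rho\;\equiv\;(r\,e\gg\!\!=f)\gg\!\!=\mathsf{rec}_k,\tag{3}$$
as required. The definition terminates because $\mathsf{val}_i$ and $\mathsf{resp}_i$ call $\mathsf{rec}$ only at the sizes $j,k<i$ bound in their patterns. The family $\mathsf{rec}$ satisfies (2) definitionally.

If $h$ also satisfies (2), we prove $h_i\equiv\mathsf{rec}_i$ by recursion on $i$. By quotient induction it suffices to consider arguments $c^i_j\,t$ with $j<i$. The recursive call at $j$ gives
$$h_i(c^i_j\,t)\equiv t\gg\!\!=h_j\equiv t\gg\!\!=\mathsf{rec}_j=\mathsf{rec}_i(c^i_j\,t).\qquad\square$$

*Proof of Theorem 1.* By Lemma 2(c), $\mathsf{QW}$ is a model. Given a model $(X,s)$, put $\mathsf{qwrec}=\mathsf{rec}_\infty$. This is a morphism, since
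$$\mathsf{rec}_\infty(\mathsf{qwintro}(a,b))=\sigma(a,\eta\circ b)\gg\!\!=\mathsf{rec}_\infty=s(a,\mathsf{rec}_\infty\circ b).$$
Let $g:\mathsf{QW}\to X$ be any morphism, and put $h_i=g\circ c_i\circ\eta$. Then
$$h_i(c^i_j\,t)\;\equiv\;g(c_j\,t)\;\equiv\;t\gg\!\!=h_j.$$
The first step is Lemma 2(a). The second is Lemma 1 applied to $g\circ c_j$, which is a morphism by Lemma 2(b). Thus $h$ satisfies (2), and Lemmas 3 and 2(a) give
$$\mathsf{qwrec}\equiv h_\infty=g\circ c_\infty\circ\eta\equiv g.\qquad\square$$

## 4 Construction without sizes

Sizes are used in Section 3 because Agda's structural recursion does not pass through a postulated quotient. Ordinary inductive-inductive definitions can instead be specified by initiality, which is equivalent to their elimination rules [3]. Forming a quotient is functorial, so this specification also makes sense for definitions containing quotients. If one adopts it, then neither sizes nor a constructor taking whole terms is needed (compare [6, footnote 5]). In this section $\mathsf D$, $\mathsf R$ and $\mathsf Q$ refer to Figure 2.

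```
mutual
  data D : Set where
    node : S Q → D
    rep  : Q → D

  data R : D → D → Set where
    back : (u : D) → R (rep [ u ]) u
    equ  : (e : E)(ρ : V e → Q) → R (rep (l e ≫= ρ)) (rep (r e ≫= ρ))

  Q = D / R        -- an algebra via [_] ∘ node
```

**Figure 2.** The construction without sizes

A *structure* for this declaration is a type $D'$ with a relation $R'$ and four operations of the displayed types, with $Q'=D'/R'$ in place of $\mathsf Q$. A *map* from the declared structure to such a structure consists of functions
$$\varphi_0:\mathsf D\to D'\qquad\text{and}\qquad\varphi_1:\mathsf R\,u\,v\to R'(\varphi_0\,u)(\varphi_0\,v)$$
that commute with the four operations. Here arguments in $\mathsf Q$ are carried along the induced function $\varphi:\mathsf Q\to Q'$. For the element constructors the conditions are
$$\varphi_0(\mathsf{node}(a,b))\equiv\mathsf{node}'(a,\varphi\circ b),\qquad\varphi_0(\mathsf{rep}\,q)\equiv\mathsf{rep}'(\varphi\,q).\tag{4}$$
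The declared structure is *initial* if it has exactly one map to each structure.

**Theorem 2.** *In type theory with UIP and quotient types, if the structure declared in Figure 2 is initial, then $\mathsf Q$ is a QW-type for $\varepsilon$.*

*Proof.* By $\mathsf{back}$ and quotient induction, $[\mathsf{rep}\,q]\equiv q$ for all $q$. Hence $\mathsf{equ}$ shows that $\mathsf Q$ is a model.

Given a model $(X,s)$, let $D'=X$, let $R'$ be the identity type, and define $\pi:Q'\to X$ by $\pi[x]=x$. Put $\mathsf{node}'(a,b)=s(a,\pi\circ b)$ and $\mathsf{rep}'=\pi$. Reflexivity provides $\mathsf{back}'$. The function $\pi$ is a morphism by definition, so $\pi(t\gg\!\!=\rho)\equiv t\gg\!\!=\pi\circ\rho$ by Lemma 1. As $X$ is a model, this provides $\mathsf{equ}'$.

Pairs $(\varphi_0,\varphi_1)$ correspond bijectively to functions $h:\mathsf Q\to X$, via $h[u]\equiv\varphi_0\,u$, and then $h\equiv\pi\circ\varphi$. The second condition in (4) becomes $h[\mathsf{rep}\,q]\equiv h\,q$, which always holds. The first says that $h$ is a morphism. Given (4), the conditions on $\varphi_1$ hold by UIP. So the maps into this structure are precisely the morphisms $\mathsf Q\to X$, and there is exactly one. $\square$

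*Remark 1 (Erasing sizes).* Erase all sizes from Figure 1, and assume that the resulting declaration is initial in the same sense. A model $X$ gives a structure with $R'$ and $\pi$ as above and $\langle t\rangle'=t\gg\!\!=\pi$. Calculation (3), with $\pi$ in place of $\mathsf{rec}$, provides $\mathsf{rule}'$. Maps into this structure are the functions $h$ with $h(c\,t)\equiv t\gg\!\!=h$, so Lemma 3 holds with sizes erased. Lemma 2 and the proof of Theorem 1 then go through unchanged.

## 5 Conclusion

We have proved the existence theorem for QW-types in its original generality from a single rule, using one induction on terms and one lemma about recursion on sizes. We end with related work, an extension and a question that remains open.

*Other constructions.* In later work, Fiore, Pitts and Steenkamp [7] replace sized types and strictly positive quotients by the weak choice axiom WISC, in the type theory of toposes with universes. That is a theorem with different hypotheses. Its proof builds a well-founded type of sizes and shows that polynomial functors preserve colimits indexed by it. Our use of the doubly indexed maps $c^i_j$ in place of coercions follows [7, Section 6]. Reducing uniqueness of morphisms to uniqueness of a family satisfying (2) is the method of algebraic chains, which goes back to Koubek and Reiterman [9] and is developed constructively in [13, 4]. The ingredient we have not found in earlier work is the asymmetric rule (1), and its use with trivial equations to obtain all the structural identifications.

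*Conditional equations.* Both [6] and [7] leave conditional equations open. Section 3 covers them, provided identity types of $\mathsf Q\,j$ are allowed in constructor arguments. Suppose that each $e$ has a family of premises $l'_p=r'_p$ between terms in $\mathsf T(V e)$. Give `rule` a further argument proving
$$c^j_k(l'_p\gg\!\!=f)\equiv c^j_k(r'_p\gg\!\!=f)\qquad\text{for all }p.$$
The trivial equations have no premises, so Lemma 2(a) and (b) are unaffected. In Lemma 2(c), the premises at $\rho$ supply the new argument, because $c_\infty(t\gg\!\!=\eta\circ\rho)\equiv t\gg\!\!=\rho$. In Lemma 3, applying $\mathsf{rec}_j$ to the new argument and using Lemma 1 gives the premises needed for the middle step of (3). Nothing else changes.

*Termination without sizes.* Theorem 2 assumes an initiality principle that Agda's termination checker does not supply for postulated quotients. It therefore does not settle the question in [6] of whether a well-founded termination ordering could replace sized types.
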